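\documentclass{amsart}
\usepackage{amssymb,latexsym,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\QEDB}{\hfill\ensuremath{\blacksquare}}
\newcommand{\Pf}{{\bf Proof:}\ \ }

\begin{document}
\title[Geometric smoothing by the twisted K\"ahler-Ricci flow]{Geometric smoothing of positive currents by the twisted K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we settle the geometric smoothing conjecture of Di Nezza, Guedj and Lu. It predicts that the twisted K\"ahler-Ricci flow from a closed positive current lowers each Arnold multiplicity at unit speed and produces K\"ahler currents which are complete metrics outside their poles. We prove the conjecture on $\mathbb{P}^n$ and disprove it on the Hirzebruch surface $\mathbb{F}_2$. On every compact K\"ahler manifold, we prove that it holds for all initial currents once the K\"ahler class grows linearly at a sufficiently large fixed rate. Furthermore, we obtain the completeness whenever the twisting form is semi-positive.
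\end{abstract}

\maketitle

\section{Introduction}

The K\"ahler-Ricci flow gives a canonical way to regularize a closed positive $(1,1)$-current. Song-Tian \cite{ST1} ran the flow from currents with $L^p$ density, and Liu-Zhang \cite{LZ} solved the conical flow from such data by a monotone approximation with smooth twisted flows. Guedj-Zeriahi \cite{GZ} and Di Nezza-Lu \cite{DL} treated arbitrary currents. They showed that the maximal solution is smooth on a Zariski open set, and that its logarithmic poles persist for a definite time.

It is then natural to ask what the metric looks like near the poles. On Riemann surfaces, the flow can be run so that it becomes complete at once, by Giesen-Topping \cite{GT} and Topping-Yin \cite{TY}. In higher dimensions, flows with cusps along a normal crossing divisor were studied by Lott-Zhang \cite{LoZ}, Chau-Li-Shen \cite{CLS} and Di Nezza-Guedj-Lu \cite{DGL1}. Recently, Di Nezza-Guedj-Lu \cite{DGL2} proposed a conjectural picture for arbitrary initial currents, which is the subject of this paper.

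Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$ and $dV$ be a smooth positive volume form. We write $dd^c=\sqrt{-1}\partial\bar\partial$; another normalization only rescales $\omega$ and $dV$. The Arnold multiplicity of a quasi-plurisubharmonic (quasi-psh) function $u$ at $x$ is
\[
\lambda(u,x)=\inf\{\mu>0\ |\ e^{-u/\mu}\text{ is integrable near }x\},
\]
and we put $\lambda(u)=\sup_X\lambda(u,\cdot)$. For $\varphi_0\in PSH(X,\omega)$ and $A\in\mathbb{R}$, we consider the flow
\begin{equation}\label{MA}
\omega_t^n=e^{\dot\varphi_t}dV,\qquad \omega_t=(1+At)\omega+dd^c\varphi_t,\qquad \varphi_t|_{t=0}=\varphi_0 .
\end{equation}
On the level of forms, this is the twisted K\"ahler-Ricci flow
\begin{equation}\label{KRF}
\frac{\partial\omega_t}{\partial t}=-\Ric(\omega_t)+\theta,\qquad \theta=\Ric(dV)+A\omega .
\end{equation}
Let $T_A=\infty$ if $A\geq0$ and $T_A=1/|A|$ if $A<0$. We always assume $\lambda(\varphi_0)<T_A$. By the solution of (\ref{MA}) we mean the maximal one of \cite{GZ,DL}, which is the decreasing limit of smooth solutions. We denote
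\[
E_t=\{x\ |\ \lambda(\varphi_0,x)\geq t\},\qquad
Z_t=\{x\ |\ \lambda(\varphi_s,x)>0\text{ for all }s<t\}.
\]

\begin{defi}
We say that the flow (\ref{MA}) is geometrically smoothing at time $t>0$ if the following conditions hold.
\begin{itemize}
\item[(G1)] $\lambda(\varphi_t,x)=\max\{\lambda(\varphi_0,x)-t,0\}$ for every $x\in X$;
\item[(G2)] $\omega_t$ is a K\"ahler current, i.e. $\omega_t\geq c\,\omega$ on $X$ for some $c>0$;
\item[(G3)] $\omega_t$ is a smooth complete K\"ahler metric on $X\setminus E_t$.
\end{itemize}
\end{defi}

For $A=0$, the conjecture in the introduction of \cite{DGL2} is that (G1) holds for all $t$, and that (G2) and (G3) hold between the jumping times of $E_t$. It is proved there in dimension one. In higher dimensions, \cite{DGL2} proves the inequality $\geq$ in (G1) and the global identity $\lambda(\varphi_t)=\max\{\lambda(\varphi_0)-t,0\}$. Completeness is obtained there for special data, in particular for isolated homogeneous poles, and for small time for analytic singularities when a certain class on a log resolution is K\"ahler. Our first theorem makes no assumption on the type of the singularities, and it includes the jumping times.

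\begin{thm}\label{T1}
Let $\varphi_0\in PSH(X,\omega)$. The flow (\ref{MA}) is geometrically smoothing at time $t$ in each of the following cases.
\begin{itemize}
\item[(1)] $X$ is arbitrary, $A\geq A_0$ and $t>0$, where $A_0\geq0$ depends only on $(X,\omega,dV)$. In this case $\omega_t\geq t\omega$.
\item[(2)] $X=\mathbb{P}^n$ with any $\omega$ and $dV$, $A=0$ and $t>0$.
\item[(3)] $X$ is arbitrary, $A=0$, $\omega+dd^c\varphi_0\geq\delta\omega$ for some $\delta\in(0,1)$, and $0<t<c_0\delta$, where $c_0>0$ depends only on $(X,\omega,dV)$.
\end{itemize}
\end{thm}

In case (1), the currents $\omega+dd^c\varphi_t$ lie in the initial class and are bounded below by $-At\omega$. So the flow regularizes with a small loss of positivity, as Demailly's theorem \cite{Dem} does. The next result shows that this loss cannot be removed. Its case $A=0$ disproves all three parts of the conjecture.

\begin{thm}\label{T2}
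On the Hirzebruch surface $\mathbb{F}_2$, there exist a K\"ahler form $\omega$ and $\varphi_0\in PSH(\mathbb{F}_2,\omega)$ with normal crossing divisorial singularities such that, for any $dV$ and any $A\in[0,1)$, conditions (G1) and (G2) fail for $0<t<\frac{2}{1+A}$ and (G3) fails for $1<t<\frac{2}{1+A}$.
\end{thm}

In this example, $Z_t$ can be strictly larger than $E_t$. After replacing $E_t$ by $Z_t$, the completeness holds under a much weaker condition.

\begin{thm}\label{T3}
For every $t\in(0,T_A)$, the set $Z_t$ is a proper analytic subset of $X$ and $\omega_t$ is a smooth K\"ahler metric on $X\setminus Z_t$. If $\theta\geq0$, then this metric is complete.
\end{thm}

\begin{rem}
Theorem \ref{T3} applies to the flow of \cite{DGL2} when $\Ric(dV)\geq0$. If $2\pi c_1(X)=-A[\omega]$, we can choose $dV$ so that $\theta=0$. Hence it also applies to the untwisted K\"ahler-Ricci flow on Calabi-Yau manifolds, and in the canonical or anticanonical class on canonically polarized or Fano manifolds. We do not decide whether $\omega_t$ is always complete on $X\setminus Z_t$ when $\theta$ is not semi-positive and we are outside the cases of Theorem \ref{T1}.
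\end{rem}

Our starting point is the method of Liu-Zhang \cite{LZ}. They estimate smooth twisted flows uniformly and pass to a monotone limit. They control the limit from below by a subsolution which interpolates linearly between the initial potential and the solution of an elliptic Monge-Amp\`ere equation, with a correction $n(t\log t-t)$ (see \cite[Proposition 3.5]{LZ}, and \cite[Lemma 2.9]{GZ} for an earlier barrier of this kind). We restart this subsolution at a positive time and put a multiplier ideal into the elliptic equation. This makes it local, and shows that (G2) implies (G1).

For the completeness, we use no model metric. A combination $h$ of $\dot\varphi_t$ and $\varphi_t$ is a positive solution of the heat equation whose time derivative is bounded above. This forces $\log h$ to have bounded gradient, and we show that $h$ tends to infinity along $Z_t$. The argument is a parabolic analogue of the one used by Mok-Yau \cite{MY} for K\"ahler-Einstein metrics on pseudoconvex domains. The computations are modeled on those of Cheng-Yau \cite{CY}, Li-Yau \cite{LY}, Perelman (see \cite{SeT}) and Song-Tian \cite{ST2}.

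\medskip

The rest of the paper has five sections. Section 2 contains the subsolution and the regularity outside $Z_t$. In section 3, we compute the Arnold multiplicities. In section 4, we prove the gradient estimate and Theorem \ref{T3}. Theorems \ref{T1} and \ref{T2} are proved in sections 5 and 6.

\section{The regularity of the twisted K\"ahler-Ricci flow with singular initial data}

In this section, we derive the estimates which hold for every $\theta$. The overall scheme is that of \cite{GZ,DL}, but we need to identify the singular set exactly.

We first recall some facts on quasi-psh functions. The number $\lambda(u,x)$ is positively homogeneous in $u$, subadditive by H\"older's inequality, and satisfies $\lambda(u,x)\leq\lambda(v,x)$ if $u\geq v-C$. By Skoda's theorem \cite{Sk}, $\lambda(u)$ is finite, and $\lambda(u,x)>0$ if and only if the Lelong number of $u$ at $x$ is positive. In that case $u(x)=-\infty$.

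Let $\mathcal{I}(u)$ be the coherent ideal sheaf of germs $f$ with $|f|^2e^{-u}\in L^1_{loc}$. We say that $g$ has the singularities of a coherent ideal $\mathcal{I}$ if locally $g=\log\sum|g_i|^2+O(1)$ for generators $g_i$ of $\mathcal{I}$. Every nonzero coherent ideal admits such a quasi-psh function, obtained by patching local generators \cite[Lemma 3.5]{Dem}. We use Demailly's regularization in the following form.

\begin{thm}[{\cite[Proposition 3.7 and its proof]{Dem}}]\label{Dem}
Let $\alpha$ be a smooth closed real $(1,1)$-form, $u\in PSH(X,\alpha)$ and $\epsilon>0$. There are arbitrarily large integers $m$ and quasi-psh functions $u_m$ such that $\alpha+dd^cu_m\geq-\epsilon\omega$, the function $mu_m$ has the singularities of $\mathcal{I}(mu)$, and $u_m$ is smooth outside the zero variety $V_m$ of $\mathcal{I}(mu)$.
\end{thm}

In particular, $e^{m(u_m-u)}\in L^1(X)$ and $V_m\subset\{\lambda(u,\cdot)>0\}$.

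Put $a(t)=1+At$. Choose smooth strictly $\omega$-psh functions $\varphi_0^j$ decreasing to $\varphi_0$ (see \cite{Dem,BK}). By \cite{Cao,TZ}, equation (\ref{MA}) has a smooth solution $\varphi^j_t$ on $X\times[0,T_A)$ with initial value $\varphi^j_0$. We write $\omega^j_t=a(t)\omega+dd^c\varphi^j_t$. By the maximum principle, $\varphi^j_t$ decreases in $j$, and the limit $\varphi_t$ is independent of the choice of $\varphi_0^j$.

Throughout the paper, we fix arbitrary numbers
\[
0<T<S<T_A\qquad\text{with}\qquad S>\lambda(\varphi_0).
\]
The letters $C$ and $c$ denote positive constants independent of $j$. Traces, norms and $\nabla$ refer to $\omega^j_t$ unless otherwise indicated. We write $\Delta=\tr dd^c$, $\Box=\frac{\partial}{\partial t}-\Delta$ and $|\nabla f|^2=g^{k\bar l}f_kf_{\bar l}$.

\begin{lem}\label{conc}
On $X\times(0,S]$, we have $\varphi^j_t\leq C$ and $t\ddot\varphi^j_t\leq n$. In particular, $\varphi^j_t-n(t\log t-t)$ is concave in $t\in[0,S]$.
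\end{lem}

\Pf At a spatial maximum of $\varphi^j_t$, we have $\dot\varphi^j_t\leq\log(a(t)^n\omega^n/dV)\leq C$, which gives the first bound. Let
\begin{equation}\label{eta}
\eta=\frac{\partial\omega^j_t}{\partial t}=A\omega+dd^c\dot\varphi^j_t .
\end{equation}
Then $\ddot\varphi^j_t=\tr\eta$ and $\Box\ddot\varphi^j_t=-|\eta|^2\leq-(\ddot\varphi^j_t)^2/n$. At a positive maximum of $t\ddot\varphi^j_t$, we get $0\leq\ddot\varphi^j_t-t(\ddot\varphi^j_t)^2/n$, hence $t\ddot\varphi^j_t\leq n$.\QEDB

\medskip

The following lemma is a version of the subsolution in \cite[Proposition 3.5]{LZ} which allows a singular endpoint.

\begin{lem}\label{sub}
Let $0\leq s<s+\tau\leq S$, $\delta>0$ and $p>1$. Assume that $\psi$ is a quasi-psh function with
\[
a(s+\tau)\omega+dd^c\psi\geq\delta\omega,\qquad \sup_j\big\|e^{(\psi-\varphi^j_s)/\tau}\big\|_{L^p(dV)}<\infty .
\]
Then $\varphi^j_{s+\tau}\geq\psi-C$ on $X$.
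\end{lem}

\Pf For each $j$, the function $e^{(\psi-\varphi^j_s)/\tau}$ is bounded and upper semi-continuous. So there are smooth functions $f_j\geq\max\{1,e^{(\psi-\varphi^j_s)/\tau}\}$ with $\|f_j\|_{L^p}\leq C$. By Yau's theorem \cite{Y1}, we can solve
\[
(\delta\omega+dd^c\rho_j)^n=c_jf_j\,dV,\qquad \delta\omega+dd^c\rho_j>0,\qquad \sup_X\rho_j=\tau\log c_j .
\]
The normalizing constants satisfy $C^{-1}\leq c_j\leq C$. Ko\l odziej's $L^p$-estimate \cite{K} then gives $|\rho_j|\leq C$. For $r\in(0,\tau]$, we define
\[
\Psi_r=\Big(1-\frac r\tau\Big)\varphi^j_s+\frac r\tau(\psi+\rho_j)+n\Big(r\log\frac r\tau-r\Big),
\]
and we set $\Psi_0=\varphi^j_s$. This function is upper semi-continuous on $X\times[0,\tau]$. Where $\psi$ is finite and $r>0$, we have
\begin{equation}\label{sub1}
e^{\partial_r\Psi_r}dV=\Big(\frac r\tau\Big)^ne^{\rho_j/\tau}e^{(\psi-\varphi^j_s)/\tau}dV\leq\Big(\frac r\tau\Big)^n(\delta\omega+dd^c\rho_j)^n .
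\end{equation}

Let $\epsilon>0$, and suppose that $\Psi_r-\varphi^j_{s+r}-\epsilon r$ has a positive maximum at $(x_0,r)$. Then $r>0$ and $\psi(x_0)$ is finite. Consider the smooth function
\[
q=\frac\tau r\Big(\varphi^j_{s+r}-\big(1-\frac r\tau\big)\varphi^j_s\Big)-\rho_j .
\]
The difference $\psi-q$ attains its maximum at $x_0$. By the sub-mean value inequality on complex lines, $a(s+\tau)\omega+dd^cq\geq\delta\omega$ at $x_0$. Since $a$ is affine, it follows that at $x_0$,
\[
\omega^j_{s+r}\geq\Big(1-\frac r\tau\Big)\omega^j_s+\frac r\tau(\delta\omega+dd^c\rho_j)\geq\frac r\tau(\delta\omega+dd^c\rho_j).
\]
By (\ref{MA}) and (\ref{sub1}), we get $\dot\varphi^j_{s+r}\geq\partial_r\Psi_r$ at this point. But the maximality in $r$ gives $\partial_r\Psi_r\geq\dot\varphi^j_{s+r}+\epsilon$, a contradiction. Letting $\epsilon\to0$, we obtain $\varphi^j_{s+\tau}\geq\Psi_\tau=\psi+\rho_j-n\tau$.\QEDB

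\medskip

Since $S>\lambda(\varphi_0)$, we have $e^{-\varphi_0/S}\in L^p$ for some $p>1$. Lemma \ref{sub} with $s=0$, $\tau=S$ and $\psi=0$ gives $\varphi^j_S\geq-C$. Together with Lemma \ref{conc}, this implies that for $0\leq s<t\leq T$,
\begin{align}
\varphi^j_t&\geq\frac{S-t}{S-s}\,\varphi^j_s-C,\label{c1}\\
\dot\varphi^j_t&\geq n\log t-\frac{\varphi^j_t+C}{S-t}\geq n\log t-C',\label{c2}\\
\dot\varphi^j_t&\leq\frac{C-\varphi^j_s}{t-s}+C.\label{c3}
\end{align}
In particular, $\varphi_t\not\equiv-\infty$, so $\varphi_t\in PSH(X,a(t)\omega)$.

We also need the parabolic form of the Chern-Lu inequality (see \cite{Y2,ST2}). Let $\hat\omega$ be a fixed K\"ahler metric with curvature tensor $\hat R$. At a point, choose an $\hat\omega$-unitary frame which diagonalizes $\omega^j_t$, and let $b_1,\dots,b_n$ be the eigenvalues of $\hat\omega$ with respect to $\omega^j_t$. Along (\ref{KRF}),
\begin{equation}\label{CL}
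\Box\log\tr\hat\omega\leq\frac{1}{\tr\hat\omega}\Big(\sum_{k,l}\hat R_{k\bar kl\bar l}\,b_kb_l-\sum_k\theta_{k\bar k}\,b_k^2\Big).
\end{equation}
From now on, we write $G=\tr_{\omega^j_t}\omega$. By (\ref{CL}), there is $C_1>0$ depending only on $\omega$ and $\theta$ such that
\begin{equation}\label{CL1}
\Box\log G\leq C_1G .
\end{equation}

\begin{pro}\label{reg}
Let $t_0\in(0,T)$. Then $Z_{t_0}$ is a proper analytic subset. Near each point of $(X\setminus Z_{t_0})\times\{t_0\}$, the functions $\varphi^j_t$ converge to $\varphi_t$ in the $C^\infty$ topology of space-time, and the limit $\omega_t$ is a K\"ahler form.
\end{pro}

\Pf The set $Z_{t_0}$ is contained in $\{\varphi_0=-\infty\}$, so it is not all of $X$. Let $x_0\notin Z_{t_0}$, and choose $s<t_0$ with $\lambda(\varphi_s,x_0)=0$. Put $\delta=a(S)(t_0-s)/(6S)$, and choose $\tau>0$ with
\[
4\tau\leq t_0-s,\qquad 3|A|\tau\leq\delta,\qquad t_0+\tau\leq T.
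\]
Let $s'=t_0-2\tau$, $\epsilon=\frac{s'-s}{S-s}$ and $u=(1-\epsilon)\varphi_s$. By (\ref{c1}), $u\leq\varphi^j_{s'}+C$. Moreover,
\[
a(s')\omega+dd^cu=(1-\epsilon)\omega_s+\epsilon a(S)\omega\geq3\delta\omega .
\]
By Theorem \ref{Dem}, there is $\psi=u_m$ with $m\geq2/\tau$ and $a(s')\omega+dd^c\psi\geq2\delta\omega$. It is smooth outside an analytic set $V$ and tends to $-\infty$ along $V$, and $x_0\notin V$. We may assume $\psi\leq0$. By the choice of $\tau$,
\begin{equation}\label{r1}
a(t)\omega+dd^c\psi\geq\delta\omega\qquad\text{for }t\in[s',t_0+\tau].
\end{equation}
Since $e^{m(\psi-u)}\in L^1$, the functions $e^{(\psi-\varphi^j_{s'})/\tau}$ are bounded in $L^2$. Lemma \ref{sub} gives $\varphi^j_{t_1}\geq\psi-C$, where $t_1=t_0-\tau$. By (\ref{c2}), we then have
\begin{equation}\label{r2}
\varphi^j_t\geq\psi-C,\qquad \dot\varphi^j_t\geq-C\qquad\text{on }X\times[t_1,t_0+\tau].
\end{equation}

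On $(X\setminus V)\times[t_1,t_0+\tau]$, we consider
\[
Q=(t-t_1)\log G-B(\varphi^j_t-\psi).
\]
It tends to $-\infty$ along $V$, so it attains its maximum. By (\ref{r1}) and (\ref{r2}),
\[
\Box(\varphi^j_t-\psi)=\dot\varphi^j_t-n+\tr\big(a(t)\omega+dd^c\psi\big)\geq\delta G-C.
\]
Choose $B$ with $B\delta\geq2+2\tau C_1$. Then (\ref{CL1}) gives $\Box Q\leq-G+C$. At the maximum point, either $t=t_1$ or $G\leq C$. In both cases, $Q\leq C$ by (\ref{r2}). Using also (\ref{c3}), we obtain
\[
\log G+\dot\varphi^j_t\leq\frac{C(1-\psi)}{t-t_1}\qquad\text{on }(X\setminus V)\times(t_1,t_0+\tau],
\]
and each of the two terms on the left satisfies such a bound separately. So on compact subsets of this region, $\omega^j_t$ is uniformly bounded below and has uniformly bounded volume form. Hence it is uniformly equivalent to $\omega$. The interior estimates for the twisted flow (see \cite{SW}, \cite{BG} and \cite[Lemma 3.1]{LZ}) and the Schauder theory give uniform local bounds on all derivatives of $\varphi^j_t$. This proves the convergence.

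By (\ref{r2}), $\varphi_{t_1}$ is locally bounded outside $V$, so $Z_{t_0}\subset V$. Thus each point outside $Z_{t_0}$ is avoided by an analytic set containing $Z_{t_0}$. Therefore $Z_{t_0}$ is an intersection of analytic sets, and it is analytic.\QEDB

\section{The Arnold multiplicities along the twisted K\"ahler-Ricci flow}

In this section, we prove that (G2) implies (G1). For $A=0$, the first inequality below is contained in \cite[Theorem B]{DGL2}. We include a direct proof for all $A$.

\begin{pro}\label{arn}
For any $t\in(0,T)$ and $x\in X$, we have
\begin{equation}\label{a1}
\lambda(\varphi_t,x)\geq\max\{\lambda(\varphi_0,x)-t,0\}.
\end{equation}
If $\omega_t$ is a K\"ahler current, then equality holds for every $x$.
\end{pro}

\Pf Write $\ell(s)=\lambda(\varphi_s,x)$. By Jensen's inequality,
\[
\int_Xe^{(\varphi^j_t-\varphi^j_0)/t}dV\leq\frac1t\int_0^t\int_Xe^{\dot\varphi^j_r}dV\,dr=\frac1t\int_0^ta(r)^ndr\int_X\omega^n .
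\]
By Fatou's lemma, $e^{(\varphi_t-\varphi_0)/t}\in L^1(X)$. For $\mu>\ell(t)$, H\"older's inequality shows that
\[
e^{-\varphi_0/(t+\mu)}=\big(e^{(\varphi_t-\varphi_0)/t}\big)^{\frac{t}{t+\mu}}\big(e^{-\varphi_t/\mu}\big)^{\frac{\mu}{t+\mu}}
\]
is integrable near $x$. Hence $\ell(0)\leq t+\ell(t)$, which is (\ref{a1}).

Now we assume $\omega_t\geq c\omega$. If $\ell(t)=0$, then (\ref{a1}) is already an equality. So we assume $\ell(t)>0$. Choose $\mu>\ell(t)$ and $p>1$ with $\mu/p>\ell(t)$. Let $g\leq0$ be a quasi-psh function with the singularities of $\mathcal{I}(p\varphi_t/\mu)$. This ideal is trivial at $x$, so $g$ is bounded near $x$. For small $\tau>0$, we define
\[
\psi=\Big(1-\frac\tau\mu\Big)\varphi_t+\tau g .
\]
There is a constant $C_2$, depending on $\mu$ and $g$ but not on $\tau$, such that
\[
a(t+\tau)\omega+dd^c\psi\geq\Big(1-\frac\tau\mu\Big)\omega_t-C_2\tau\omega\geq\frac c2\,\omega
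\]
when $\tau$ is small. Since $\varphi^j_t\geq\varphi_t$ and $g\leq0$, we also have
\[
e^{p(\psi-\varphi^j_t)/\tau}\leq e^{pg-p\varphi_t/\mu}\leq e^{g-p\varphi_t/\mu}\in L^1(X).
\]
Lemma \ref{sub} gives $\varphi_{t+\tau}\geq\psi-C$, and therefore
\[
\ell(t+\tau)\leq\Big(1-\frac\tau\mu\Big)\ell(t).
\]

By Lemma \ref{conc} and the subadditivity of $\lambda(\cdot,x)$, the function $\ell$ is convex. Consequently,
\[
\frac{\ell(t)-\ell(0)}{t}\leq\frac{\ell(t+\tau)-\ell(t)}{\tau}\leq-\frac{\ell(t)}{\mu}.
\]
Letting $\mu\searrow\ell(t)$, we conclude that $\ell(t)\leq\ell(0)-t$.\QEDB

\section{The completeness of the twisted K\"ahler-Ricci flow}

In this section, we fix $0<t_1<t_0<T$ and assume that there is a constant $K\geq0$ such that
\begin{equation}\label{K}
\theta\geq-K\omega^j_t\qquad\text{on }X\times[t_1,t_0]\text{ for all }j.
\end{equation}
We define
\[
h^j=a(t)\dot\varphi^j_t-A\varphi^j_t-Ant+C_0,
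\]
where the constant $C_0$ is chosen in the next lemma.

\begin{lem}\label{h}
There is $C_0$ independent of $j$ such that on $X\times[t_1,t_0]$,
\begin{equation}\label{h1}
h^j\geq1+c|\varphi^j_t|,\qquad \frac{\partial h^j}{\partial t}=\Delta h^j\leq C .
\end{equation}
Furthermore, the function $P=-a(t)\Delta h^j$ satisfies $\Box P=|\nabla\bar\nabla h^j|^2$.
\end{lem}

\Pf We have $\frac{a(t)}{S-t}+A=\frac{a(S)}{S-t}$. So (\ref{c2}) gives
\[
h^j\geq-\frac{a(S)}{S-t}\,\varphi^j_t-C+C_0 .
\]
Since $a(S)>0$ and $\varphi^j_t\leq C$, the first inequality follows for large $C_0$.

With $\eta$ as in (\ref{eta}), we compute
\[
dd^ch^j=a\eta-A\omega^j_t,\qquad \frac{\partial h^j}{\partial t}=a\ddot\varphi^j_t-An .
\]
Taking the trace of the first identity gives $\Box h^j=0$. The upper bound for $\partial_th^j$ comes from Lemma \ref{conc}. Differentiating the heat equation in time, we get
\[
\Box(\Delta h^j)=-\langle\eta,dd^ch^j\rangle=-\frac1a\big(|\nabla\bar\nabla h^j|^2+A\Delta h^j\big).
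\]
Since $a'=A$, this is the equation for $P$.\QEDB

\medskip

We will use the following form of the maximum principle twice. Let $Y$ be smooth on $X\times[t',t_0]$, and suppose that $\Box Y\leq C-cY^2$ at every point where $\nabla Y=0$ and $Y\geq C$. Then
\begin{equation}\label{MP}
(t-t')Y\leq C',
\end{equation}
where $C'$ depends only on $c$, $C$ and $t_0-t'$. Indeed, at a positive maximum of $y=(t-t')Y$, either $Y\leq C$ or $cy^2\leq y+C(t-t')^2$.

\begin{pro}\label{grad}
Assume (\ref{K}) and let $t_1<t_3<t_0$. Then on $X\times[t_3,t_0]$,
\begin{equation}\label{g1}
|\nabla\log h^j|^2\leq C,\qquad -\frac{\partial h^j}{\partial t}\leq C(h^j)^2 .
\end{equation}
\end{pro}

\Pf We drop the index $j$ and fix $t_2\in(t_1,t_3)$. Along (\ref{KRF}), the Bochner formula for a smooth real function $f$ reads
\begin{equation}\label{Bo}
\Box|\nabla f|^2=2\re\langle\nabla\Box f,\nabla f\rangle-|\nabla\nabla f|^2-|\nabla\bar\nabla f|^2-\theta(\nabla f,\bar\nabla f).
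\end{equation}
Let $f=\log h$ and $Y=|\nabla f|^2$. By (\ref{h1}), we have $\Box f=Y$ and
\[
\Delta f=\frac{\Delta h}{h}-Y\leq C-Y .
\]
Since $|\nabla\bar\nabla f|^2\geq(\Delta f)^2/n$, it follows from (\ref{Bo}) and (\ref{K}) that
\[
\Box Y\leq2\re\langle\nabla Y,\nabla f\rangle-\frac1n(Y-C)_+^2+KY .
\]
By (\ref{MP}), $Y\leq C$ on $X\times[t_2,t_0]$. This proves the first estimate.

Next, we work on $X\times[t_2,t_0]$ and put $N=P+2|\nabla h|^2$. By Lemma \ref{h}, (\ref{Bo}) and (\ref{K}),
\[
\Box N\leq-|\nabla\bar\nabla h|^2+2K|\nabla h|^2\leq-\frac{P^2}{na^2}+Ch^2 .
\]
Let $Q=N/h^2$. Using $\Box h=0$, we compute
\[
\Box Q=\frac{\Box N}{h^2}+2QY+4\re\langle\nabla Q,\nabla f\rangle .
\]
Since $P=h^2(Q-2Y)$ and $h\geq1$, we have $P^2/h^2\geq(Q-2Y)^2$. As $Y\leq C$, at any point where $\nabla Q=0$ and $Q\geq0$ we obtain
\[
\Box Q\leq-c(Q-C)_+^2+CQ+C .
\]
By (\ref{MP}), $Q\leq C$ on $X\times[t_3,t_0]$. Hence $-a\,\partial_th=P\leq N\leq Ch^2$.\QEDB

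\begin{thm}\label{comp}
If (\ref{K}) holds, then $\omega_{t_0}$ is complete on $X\setminus Z_{t_0}$.
\end{thm}

\Pf By Proposition \ref{reg}, $h^j(\cdot,t_0)$ converges in $C^\infty_{loc}(X\setminus Z_{t_0})$ to a function $h\geq1$. By (\ref{g1}), the gradient of $\log h$ is bounded with respect to $\omega_{t_0}$.

The second estimate in (\ref{g1}) says that $\partial_t(1/h^j)\leq C$. Let $s\in[t_3,t_0)$. Integrating from $s$ to $t_0$ and using (\ref{h1}), we get
\[
\frac{1}{h^j(x,t_0)}\leq\frac{1}{1+c|\varphi^j_s(x)|}+C(t_0-s).
\]
The constants are independent of $s$. Letting $j\to\infty$ gives
\[
\frac1{h(x)}\leq\frac{1}{1+c|\varphi_s(x)|}+C(t_0-s)\qquad\text{for }x\in X\setminus Z_{t_0}.
\]
Let $z\in Z_{t_0}$. Then $\lambda(\varphi_s,z)>0$, so $\varphi_s(z)=-\infty$. By upper semi-continuity, $\varphi_s(x)\to-\infty$ as $x\to z$. Therefore $\limsup_{x\to z}1/h(x)\leq C(t_0-s)$. Letting $s\nearrow t_0$, we see that $h(x)\to\infty$ as $x\to z$.

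Thus $\log h$ is a proper function on $X\setminus Z_{t_0}$ with bounded gradient. Every closed bounded subset is then compact, so the metric is complete.\QEDB

\medskip

{\bf Proof of Theorem \ref{T3}:}\ \ Since $T<T_A$ is arbitrary, the first statement is Proposition \ref{reg}. If $\theta\geq0$, then (\ref{K}) holds with $K=0$, and Theorem \ref{comp} applies.\QEDB

\section{The strict positivity of the twisted K\"ahler-Ricci flow}

In this section, we prove Theorem \ref{T1}. By the previous two sections, it is enough to bound $G=\tr_{\omega^j_t}\omega$.

\begin{pro}\label{red}
Suppose that for every $t_1\in(0,T)$, the function $G$ is bounded on $X\times[t_1,T]$ uniformly in $j$. Then the flow is geometrically smoothing at every $t\in(0,T)$.
\end{pro}

\Pf We have $\omega^j_t\geq G^{-1}\omega$, so letting $j\to\infty$ gives (G2) for all $t\in(0,T)$. Proposition \ref{arn} then gives (G1) for all these times, and hence $Z_t=E_t$. Since $\theta\geq-C\omega\geq-CG\omega^j_t$, condition (\ref{K}) holds. So (G3) follows from Proposition \ref{reg} and Theorem \ref{comp}.\QEDB

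\medskip

On $\mathbb{P}^n$, the curvature term and the twisting term in (\ref{CL}) are of the same size. We first treat an auxiliary flow whose class shrinks. Let $\omega_{FS}=dd^c\log(1+|z|^2)$ be the Fubini-Study metric.

\begin{lem}\label{FS}
Let $X=\mathbb{P}^n$, $\omega=\kappa\omega_{FS}$, $dV=\omega_{FS}^n$ and $A=-\epsilon$, where $\epsilon>0$, $\epsilon\kappa\leq\frac12$ and $\epsilon S<1$. Then $tG\leq C$ on $X\times(0,T]$.
\end{lem}

\Pf Let $b_1\leq\dots\leq b_n$ be the eigenvalues of $\omega_{FS}$ with respect to $\omega^j_t$, and $b=\sum b_k=G/\kappa$. By (\ref{c2}),
\[
b_1^n\leq b_1\cdots b_n=e^{-\dot\varphi^j_t}\leq Ct^{-n}.
\]
So $b_1\leq C/t$, which proves the lemma when $n=1$.

Let $n\geq2$. For $\hat\omega=\omega_{FS}$, we have $\hat R_{k\bar kl\bar l}=1+\delta_{kl}$. Also $\theta=(n+1-\epsilon\kappa)\omega_{FS}\geq(n+\frac12)\omega_{FS}$. By (\ref{CL}) and the Cauchy-Schwarz inequality,
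\[
\Box\log b\leq b-\Big(n-\frac12\Big)\frac{\sum b_k^2}{b}\leq b-\frac{n-\frac12}{n-1}\cdot\frac{(b-b_1)^2}{b}.
\]
Since $b_1\leq C/t$, there are $c$ and $C'$ such that $\Box\log b\leq-cb$ wherever $tb\geq C'$. At the maximum point of $\log(tb)$, we therefore have either $tb\leq C'$ or $0\leq1/t-cb$.\QEDB

\medskip

{\bf Proof of Theorem \ref{T1}:}\ \ We verify the assumption of Proposition \ref{red} in each case.

\medskip

(1) Let $B\geq0$ be an upper bound for the bisectional curvature of $\omega$. Choose $A_0\geq0$ with
\[
\Ric(dV)+A_0\omega\geq n(B+1)\omega .
\]
If $A\geq A_0$, then (\ref{CL}) and $\sum b_k^2\geq G^2/n$ give $\Box\log G\leq-G$. At the maximum point of $\log(tG)$, we get $tG\leq1$. Hence $\omega^j_t\geq t\omega$ for all $t>0$.

\medskip

(2) Since $A=0$, changing $\omega$ within its class only adds a fixed smooth function to the potentials. So we may assume $\omega=\kappa\omega_{FS}$, while $dV$ is arbitrary. Let $\tilde\varphi^j_t$ be the auxiliary flow of Lemma \ref{FS} with the same initial value $\varphi^j_0$, and let $\tilde\omega^j_t$ be its metric. We put $F=\varphi^j_t-\tilde\varphi^j_t$. Then $F=0$ at $t=0$, and
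\[
\omega^j_t=\tilde\omega^j_t+\epsilon t\omega+dd^cF,\qquad
\dot F=\log\frac{(\omega^j_t)^n}{(\tilde\omega^j_t)^n}+\log\frac{\omega_{FS}^n}{dV}.
\]
By Lemma \ref{FS}, $t\omega\leq C\tilde\omega^j_t$. At a spatial maximum of $F$, we thus have $\omega^j_t\leq C\tilde\omega^j_t$ and $\dot F\leq C$. At a spatial minimum, we have $\omega^j_t\geq\tilde\omega^j_t$ and $\dot F\geq-C$. Hence $|F|\leq C$ on $X\times[0,T]$.

The inequality $\log y\leq y-1$, applied to the eigenvalues of $\tilde\omega^j_t$ with respect to $\omega^j_t$, gives
\[
\Box F=\dot F-n+\tr\tilde\omega^j_t+\epsilon tG\geq\epsilon tG-C .
\]
Let $Q=t^2\log G-B'F$ with $B'\epsilon=3+C_1T$. By (\ref{CL1}),
\[
\Box Q\leq2t\log G+C_1t^2G-B'\epsilon tG+C\leq-tG+C .
\]
At the maximum point of $Q$ on $X\times[0,T]$, either $t=0$ or $tG\leq C$. In both cases $Q\leq C$. Therefore $G\leq e^{C/t^2}$ on $X\times(0,T]$, and $T$ is arbitrary.

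\medskip

(3) Since $\varphi_0\in PSH(X,(1-\delta)\omega)$, we can choose $\varphi^j_0$ with $\omega^j_0\geq\delta\omega$. Then $G\leq n/\delta$ at $t=0$. By (\ref{CL1}) and comparison with the corresponding ordinary differential equation,
\[
G\leq\Big(\frac\delta n-C_1t\Big)^{-1}\qquad\text{for }0\leq t<\frac{\delta}{nC_1}.
\]
So we can take $c_0=1/(nC_1)$.\QEDB

\section{The twisted K\"ahler-Ricci flow on a Hirzebruch surface}

In this section, we construct the example in Theorem \ref{T2}. The mechanism is that a large multiplicity along one curve can slow down the decay along a negative curve which meets it.

Let $X=\mathbb{F}_2$, let $\Gamma$ be the negative section and let $D$ be a fibre of the ruling. Then
\[
\Gamma^2=-2,\qquad \Gamma\cdot D=1,\qquad D^2=0,
\]
and $\Gamma+3D$ is ample. Choose a K\"ahler form $\omega\in2\pi c_1(\Gamma+3D)$ and $\varphi_0$ with
\[
\omega+dd^c\varphi_0=2\pi([\Gamma]+3[D]).
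\]
Locally, $\varphi_0=\log|z_1|^2+3\log|z_2|^2+O(1)$, where $z_1$ and $z_2$ are defining functions of $\Gamma$ and $D$. So $\lambda(\varphi_0,\cdot)$ equals $3$ on $D$, equals $1$ on $\Gamma\setminus D$, and vanishes elsewhere.

\medskip

{\bf Proof of Theorem \ref{T2}:}\ \ Let $A\in[0,1)$ and $t>0$. By Siu's theorem \cite{Siu}, we can write
\[
\omega_t=2\pi\big(\gamma_t[\Gamma]+d_t[D]\big)+R_t,
\]
where $\gamma_t,d_t\geq0$ and $R_t$ is a closed positive current whose Lelong number vanishes at very general points of $\Gamma$ and $D$. At such a point $x$ of $D\setminus\Gamma$, the subadditivity of $\lambda(\cdot,x)$ gives $\lambda(\varphi_t,x)\leq d_t$. By (\ref{a1}), we get
\begin{equation}\label{e1}
d_t\geq3-t .
\end{equation}

We claim that the class of $R_t$ has non-negative degree on $\Gamma$. Write $R_t=\alpha+dd^cu$ with $\alpha$ smooth, and apply Theorem \ref{Dem}. Since $\lambda(u,\cdot)$ vanishes at some point of $\Gamma$, the function $u_m$ is not identically $-\infty$ on $\Gamma$. Restricting to $\Gamma$, we obtain $\int_\Gamma\alpha\geq-\epsilon\int_\Gamma\omega$ for every $\epsilon>0$. This proves the claim.

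The class of $R_t/2\pi$ is $(1+At)(\Gamma+3D)-\gamma_t\Gamma-d_tD$. So the claim reads
\[
(1+At)+2\gamma_t-d_t\geq0 .
\]
Combining this with (\ref{e1}), we conclude that for every $x\in\Gamma$,
\[
\lambda(\varphi_t,x)\geq\gamma_t\geq1-\frac{1+A}{2}\,t .
\]

If $0<t<\frac2{1+A}$, the right side is strictly larger than $\max\{1-t,0\}$. Hence (G1) fails at every point of $\Gamma\setminus D$. By Proposition \ref{arn}, (G2) fails as well. If moreover $t>1$, then $E_t=D$ while $\gamma_t>0$. So $\omega_t$ is not even smooth on $X\setminus E_t$, and (G3) fails.\QEDB

\begin{rem}
The line bundle $-K_X=2(\Gamma+2D)$ is base point free, so there is a volume form with $\Ric(dV)\geq0$. For this choice, Theorem \ref{T3} shows that the metrics in the above example are complete on $X\setminus Z_t$. Thus the completeness can hold when (G1) and (G2) fail.
\end{rem}

\end{document}
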